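\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Hyperbolic sine maps: an elementary proof]
{An elementary proof of the topological characterization of hyperbolic sine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang proved that a topological sine map with a periodic critical point is combinatorially equivalent to exactly one map $\lambda\sin z$. We give a short proof that uses no Teichm\"uller theory, quasiconformal maps or hyperbolic geometry. We repeatedly pull back one polynomial path of finite configurations in the plane. Montel's theorem and a connectedness argument keep the points bounded, Taylor's formula keeps them apart, and the partial fraction expansion of the cotangent shows that the paths shrink.
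\end{abstract}

\maketitle

\section{Introduction}

As in \cite{DH}, all homeomorphisms and branched coverings preserve orientation. (The convention matters, since $w\mapsto\bar w$ conjugates $\lambda\sin$ to $\bar\lambda\sin$.) Following Zhang \cite{Z}, let $\Sigma^c_{top}$ be the class of branched coverings $f:\C\to\C$ such that:
\begin{enumerate}
\item[(i)] $f(-w)=-f(w)$ and $f(w+\pi)=-f(w)$;
\item[(ii)] the critical set of $f$ is $\pi/2+\pi\Z$;
\item[(iii)] $f$ maps the imaginary axis homeomorphically onto a line through $0$, and maps the strip $S=\{0<\operatorname{Re}w<\pi\}$ two-to-one onto a half-plane bounded by that line;
\item[(iv)] some critical point of $f$ is periodic.
\end{enumerate}
Let $\Sigma^c_{geom}\subset\Sigma^c_{top}$ consist of the maps $\lambda\sin$, $\lambda\ne0$, that have a periodic critical point. The postcritical set $P_f$ is the union of the forward orbits of the critical values. Two maps $f,g\in\Sigma^c_{top}$ are \emph{combinatorially equivalent} if $\phi\circ f=g\circ\psi$ for some homeomorphisms $\phi,\psi$ of $\C$ that are isotopic rel $P_f$. In that case $\phi$ sends critical values to critical values and conjugates $f|P_f$ to $g|P_g$, so this is an equivalence relation.

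\begin{theorem}[Zhang]
Every $f\in\Sigma^c_{top}$ is combinatorially equivalent to exactly one $g\in\Sigma^c_{geom}$.
\end{theorem}

\subsection*{Previous work}
The model is Thurston's theorem on rational maps \cite{DH}, extended to exponential maps by Hubbard, Schleicher and Shishikura \cite{HSS}. We know of two proofs of the theorem above.

Zhang \cite{Z} iterates the pullback map on Teichm\"uller space. He bounds the resulting parameters by estimates on hyperbolic lengths, and then adapts the short geodesic argument of \cite{DH}.

In a recent preprint, van Strien \cite{vS1} shows that any entire Thurston map without a Levy cycle is realized, uniquely up to affine conjugacy. The theorem follows once Levy cycles are excluded by the usual Berstein--Levy argument. His result is far more general. Its proof uses a Wolff--Denjoy type theorem on Teichm\"uller space, measured foliations, extremal length and rescaling limits of quadratic differentials.

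Related results cover real entire maps \cite{vS2}, certain maps with four postsingular points \cite{P}, and, under an extra hypothesis, cosine maps with strictly preperiodic critical points \cite{DS}.

\subsection*{What is new}
The contribution is a short and elementary proof of both existence and uniqueness. Besides basic analysis and covering space theory, it uses three classical facts:
\begin{itemize}
\item the Weierstrass approximation theorem;
\item Montel's theorem: holomorphic functions on a domain that omit two fixed complex values form a normal family;
\item every orientation-preserving homeomorphism of the plane is isotopic to the identity \cite{K}.
\end{itemize}
The main difficulty is compactness, which occupies \S\S5--6 of \cite{Z}. We replace \S5 by the observation that a marked point cannot cross the boundary of a large square on which $|\sin|\ge1$ (Lemma~\ref{bounded}). We replace \S6 by the single inequality \eqref{gap}. No metric on Teichm\"uller space is needed, because contraction is used only on a compact set of configurations, where it is an explicit computation.

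Several ideas are borrowed. The pullback scheme and the $L^1$ push-forward inequality are Thurston's \cite{DH}; see \cite{HSS,Z} for infinite degree. The induction backwards along the critical cycle is Zhang's. Pulling back paths of configurations is a known way to implement Thurston's algorithm \cite{BD,J}. Levin, Shen and van Strien \cite{LSS} use iterated holomorphic lifts to prove transversality. The use of a critical point to keep gaps from collapsing has real analogues in \cite[\S II.4]{MS} and \cite{vS2}.

\section{Configurations and isotopies}\label{setup}

Fix $f\in\Sigma^c_{top}$. By (i), $f(w+2\pi)=f(\pi-w)=f(w)$. Hence
\[
f=h\circ\sin
\]
with $h$ continuous and odd. Sine maps the imaginary axis homeomorphically onto itself, and $S$ two-to-one onto the right half-plane. So (iii) and oddness show that $h$ is bijective, and therefore a homeomorphism.

Since $f$ is odd, there is a periodic critical point $c$ with $\sin c=1$. Let $m$ be its period, and put
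\[
v=f(c)=h(1),\qquad P=P_f=\{\pm f^j(c):0\le j<m\},\qquad P^\circ=P\setminus\{\pm c\}.
\]
The map $f$ permutes $P$, and the orbit of each $p\in P$ meets $\{\pm c\}$ in fewer than $m$ steps.

\subsection*{Configurations}
A \emph{configuration} is an injective map $z:P\to\C$, $p\mapsto z_p$, with $z_{\pm c}=\pm c$. It is \emph{odd} if $z_{-p}=-z_p$ for all $p$. The configurations form an open set $M\subset\C^{P^\circ}$, which is a point if $P^\circ$ is empty. Put $\delta(z)=\min_{p\ne p'}|z_p-z_{p'}|$.

For $y\in M$ let $A_y$ be the complex affine map with $A_y(\pm1)=y_{\pm v}$, and put $g_y=A_y\circ\sin$. If $y$ is odd, then $g_y=y_v\sin$ and $y_v\neq0$. We call $z\in M$ a \emph{pullback} of $y$ if
\begin{equation}\label{pull}
g_y(z_p)=y_{f(p)}\qquad(p\in P).
\end{equation}
For $p=\pm c$ this is automatic. For $p\in P^\circ$ it prescribes a value of $\sin z_p$ in $\C\setminus\{\pm1\}$, over which sine is a covering. Points $z_p$ solving \eqref{pull} are distinct, because their images are.

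Consequently, let $t\mapsto y(t)\in M$ be continuous on an interval or an open rectangle containing $0$. Then each pullback $z(0)$ of $y(0)$ extends uniquely to a continuous family of pullbacks $z(t)$ of $y(t)$, called a \emph{lift} of $y$. The lift is holomorphic if $y$ is. By uniqueness, it takes odd values if $z(0)$ and all $y(t)$ are odd.

\begin{lemma}\label{montel}
For each open rectangle $U\supset[0,1]$ and each $R$ there is an $R'$ such that, for every holomorphic $\gamma:U\to M$ and every $p\in P$,
\[
\min_{[0,1]}|\gamma_p|\le R\quad\Longrightarrow\quad\max_{[0,1]}|\gamma_p|\le R'.
\]
\end{lemma}

\begin{proof}
The coordinates $\gamma_{\pm c}$ are constant. The others omit $\pm c$, so they belong to a normal family. A sequence of them with $\min_{[0,1]}|\gamma_p|\le R$ has no subsequence tending locally uniformly to $\infty$. So it has a subsequence uniformly bounded on $[0,1]$.
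\end{proof}

\subsection*{Isotopies}
Let $H$ be the topological group of homeomorphisms of $\C$ fixing $c$ and $-c$. An isotopy $(\phi_t)$ in $H$ has a \emph{trace}, the path $t\mapsto\phi_t|P$ in $M$. Call $\psi\in H$ a \emph{pullback} of $\phi\in H$ if
\[
\phi\circ f=g_{\phi|P}\circ\psi .
\]
Then $\psi|P$ is a pullback of $\phi|P$. The equation can be written $\theta\circ\sin=\sin\circ\,\psi$, where the homeomorphism $\theta=A_{\phi|P}^{-1}\circ\phi\circ h$ fixes $\pm1$. So, given an isotopy $(\phi_t)$ in $H$, each pullback $\psi_0$ of $\phi_0$ extends to an isotopy of pullbacks $\psi_t$ of $\phi_t$: lift $(\theta_t)$ over $\C\setminus\{\pm1\}$, and set $\psi_t=\psi_0$ at the critical points. The trace of this lifted isotopy is a lift of the trace of $(\phi_t)$.

\begin{lemma}\label{iso}
Let $\phi\in H$.
\begin{enumerate}
\item[(a)] Every path $[0,1]\to M$ starting at $\phi|P$ is the trace of an isotopy in $H$ starting at $\phi$.
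\item[(b)] Some isotopy in $H$ between $\phi$ and $\id$ has a trace that extends to a holomorphic map $U\to M$ on an open rectangle $U\supset[0,1]$. If $\phi$ is odd, this map can be chosen to take odd values.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\in M$ with $\sum_p|y_p-x_p|<\delta(x)$, put
\[
k_{x,y}(w)=w+\sum_{p\in P}(y_p-x_p)\max\Bigl\{0,\,1-\frac{|w-x_p|}{\delta(x)}\Bigr\}.
\]
This is the identity plus a contraction, and it sends each $x_p$ to $y_p$. So it lies in $H$. It depends continuously on $(x,y)$, and $k_{x,x}=\id$. Cutting a path into short pieces and composing these maps proves (a).

For (b), take any isotopy of the plane between $\phi$ and $\id$, and postcompose it with affine maps so that it fixes $\pm c$. If $\phi$ is odd, do this instead for the homeomorphism $w^2\mapsto\phi(w)^2$ and its fixed points $0,c^2$. Lifting through $w\mapsto w^2$, with $c$ fixed, then gives an isotopy of odd maps.

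Call the resulting isotopy $(\phi_t)$ and its trace $x$. Approximate $x$ uniformly by a polynomial path $y$ with the same endpoints. In the odd case, replace $y_p$ by $(y_p-y_{-p})/2$. Then $k_{x(t),y(t)}\circ\phi_t$ has the same ends as $(\phi_t)$ and has trace $y$. Since $M$ is open, $y$ maps a thin rectangle around $[0,1]$ into $M$.
\end{proof}

\section{Bounded lifts shrink}

A dot denotes the derivative in $t$.

\begin{lemma}\label{shrink}
Let $\gamma^0,\gamma^1,\dots:[0,1]\to M$ be $C^1$ paths, each a lift of the preceding one. Suppose $|\gamma^n_p(t)|\le R$ for all $n,p,t$. Then the paths lie in one compact subset of $M$, and $|\dot\gamma^n_p(t)|\le C\kappa^n$ for some constants $C$ and $\kappa<1$.
\end{lemma}

\begin{proof}
We may assume $P^\circ\ne\emptyset$.

\emph{Step 1: the points stay apart.} Put $L=Re^R$, so $L>1$. For $y=\gamma^n(t)$ we have $|g_y'|,|g_y''|\le L$ on the disk $|w|\le R$, and $g_y'(\pm c)=0$. So on this disk
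\[
|g_y(w)-g_y(w')|\le L|w-w'|,\qquad |g_y(w)-g_y(\pm c)|\le L|w\mp c|^2 .
\]
Take a closest pair of points of $\gamma^{n+m}(t)$ and map it forward $m$ times by \eqref{pull}. Since $f$ permutes $P$, we arrive at two distinct points of $\gamma^n(t)$. At one of the steps a point of the pair is $\pm c$, and the quadratic estimate applies. Therefore
\begin{equation}\label{gap}
\delta(\gamma^n(t))\le L^{2m}\,\delta(\gamma^{n+m}(t))^2 .
\end{equation}
Choose $0<\varepsilon\le L^{-2m}$ with $\delta\ge\varepsilon$ on $\gamma^0,\dots,\gamma^{m-1}$. By \eqref{gap} and induction, $\delta\ge\varepsilon$ on every $\gamma^n$. Thus all the paths lie in the compact set
\[
K=\{z\in M:\ \delta(z)\ge\varepsilon,\ |z_p|\le R\text{ for all }p\}.
\]

\emph{Step 2: the push-forward.} For $z\in M$ let $Q_z$ be the space of functions
\[
q(w)=\sum_{p\in P}\frac{a_p}{w-z_p},\qquad \sum_p a_p=\sum_p a_pz_p=0 .
\]
The two conditions say that $q(w)=O(|w|^{-3})$ at infinity. So the area integral $\|q\|=\int_\C|q|$ is finite. For $u\in\C^P$ put $\langle q,u\rangle=\sum_p a_pu_p$.

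Let $z$ be a pullback of $y$, and let $g=g_y$. For $q\in Q_z$ define
\[
g_*q(\zeta)=\sum_{g(w)=\zeta}\frac{q(w)}{g'(w)^2}.
\]
The fiber through $w$ consists of the points $w+2\pi k$ and $\pi-w+2\pi k$, and on it $(g')^2$ has the constant value $(y_v-\zeta)(\zeta-y_{-v})$. Summing $1/(\,\cdot-z_p)$ over the fiber, symmetrically in $k$, gives
\[
\frac12\cot\frac{w-z_p}2+\frac12\cot\frac{\pi-w-z_p}2
=\frac{\cos z_p}{\sin w-\sin z_p}=\frac{g'(z_p)}{\zeta-y_{f(p)}} .
\]
Hence
\begin{equation}\label{push}
g_*q(\zeta)=\frac1{(y_v-\zeta)(\zeta-y_{-v})}\sum_{p\in P^\circ}\frac{a_p\,g'(z_p)}{\zeta-y_{f(p)}} .
\end{equation}
This shows that $g_*q\in Q_y$, and that its residue at $y_{f(p)}$ is $a_p/g'(z_p)$ for $p\in P^\circ$.

Now let $y=\gamma^n(t)$ and $z=\gamma^{n+1}(t)$. Differentiating \eqref{pull} gives
\[
\dot y_{f(p)}=g'(z_p)\,\dot z_p+\ell(y_{f(p)})\qquad(p\in P),
\]
where $\ell=\dot A_y\circ A_y^{-1}$ is a polynomial of degree at most one. The terms in $\ell$ pair to zero with $Q_y$, and $\dot z_{\pm c}=0$. So
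\begin{equation}\label{dual}
\langle g_*q,\dot y\rangle=\langle q,\dot z\rangle .
\end{equation}

\emph{Step 3: contraction.} The triangle inequality and the change of variables $\zeta=g(w)$ give $\|g_*q\|\le\|q\|$. Suppose equality holds with $q\ne0$. Then the rational function $q(w+2\pi)/q(w)$ is positive almost everywhere. So it is constant, equal to its value $1$ at infinity. Thus $q$ is periodic and tends to $0$ at infinity, which is absurd. Hence $\|g_*q\|<\|q\|$ for $q\ne0$.

The norm $\|q\|$ is continuous in $(z,a)$, since simple poles are uniformly integrable and the bound $O(|w|^{-3})$ is locally uniform in $(z,a)$. By \eqref{push}, $\|g_*q\|$ is likewise continuous in $(y,z,a)$. Restricting to the compact set of data with $y,z\in K$ and $\max_p|a_p|=1$, we obtain $C_1$ and $\kappa<1$ such that
\[
C_1^{-1}\max_p|a_p|\le\|q\|\le C_1\max_p|a_p|\qquad(z\in K,\ q\in Q_z),
\]
and $\|(g_y)_*q\|\le\kappa\|q\|$ whenever, in addition, $z$ is a pullback of $y\in K$.

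Finally, let $z=\gamma^n(t)$ and $p\in P^\circ$, and take
\[
q(w)=\frac{z_p^2-c^2}{(w^2-c^2)(w-z_p)}\in Q_z .
\]
Its residues are uniformly bounded, and $\langle q,\dot z\rangle=\dot\gamma^n_p(t)$. Pushing $q$ forward $n$ times gives $\tilde q\in Q_{\gamma^0(t)}$ whose norm, and hence whose residues, are $O(\kappa^n)$. By \eqref{dual}, $\dot\gamma^n_p(t)=\langle\tilde q,\dot\gamma^0(t)\rangle=O(\kappa^n)$, uniformly in $t$.
\end{proof}

\section{Existence}

Put $\lambda_0=c/h^{-1}(c)$ and $\phi_0=\lambda_0h^{-1}$. Then $\phi_0\in H$ is odd, $\phi_0(v)=\lambda_0$, and $\phi_0\circ f=\lambda_0\sin$. So $\id$ is a pullback of $\phi_0$. By Lemma~\ref{iso}(b) there is an isotopy $(\phi_t)_{0\le t\le1}$ from $\phi_0$ to $\phi_1=\id$ whose trace extends to a holomorphic map $\gamma^0:U\to M$ with odd values.

The configuration $\gamma^0(1)$ is a pullback of $\gamma^0(0)$. Define $\gamma^{n+1}:U\to M$ inductively as the lift of $\gamma^n$ with $\gamma^{n+1}(0)=\gamma^n(1)$. The induction continues because $\gamma^{n+1}(1)$ is a pullback of $\gamma^n(1)=\gamma^{n+1}(0)$. All these maps are holomorphic and take odd values.

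Join the paths end to end by setting $z(n+t)=\gamma^n(t)$ for $0\le t\le1$, and put $\lambda(t)=z_v(t)$. Then $z:[0,\infty)\to M$ is continuous, and
\begin{equation}\label{delay}
z_{f(p)}(t)=\lambda(t)\sin z_p(t+1)\qquad(p\in P,\ t\ge0).
\end{equation}

\begin{lemma}\label{bounded}
Every coordinate $z_p$ is bounded on $[0,\infty)$.
\end{lemma}

\begin{proof}
We first show that for each $R$ there is a $B(R)$, independent of $t$, such that
\begin{equation}\label{cond}
|\lambda(t)|\le R\quad\Longrightarrow\quad|z_p(t+1)|\le B(R)\ \text{ for all }p\in P .
\end{equation}
Indeed, $m+1$ applications of Lemma~\ref{montel} bound $|\lambda|$ on $[t,t+m]$ in terms of $R$. Write $p=\pm f^j(c)$ with $0\le j<m$. By \eqref{delay}, $z_p(t+1)$ is the image of $\pm c$ under the composition
\[
(\lambda(t+1)\sin)\circ\dots\circ(\lambda(t+j)\sin),
\]
which is the identity if $j=0$. This gives \eqref{cond}.

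The coordinates $z_{\pm c}$ are constant, and every orbit in $P$ meets $\{\pm c\}$. So it suffices to show that $z_p$ is bounded whenever $z_{f(p)}$ is. Suppose $|z_{f(p)}|\le R$ on $[0,\infty)$. Choose $r\in\pi/2+\pi\Z$ greater than both $B(R)$ and $|z_p(1)|$, and consider the square $|\operatorname{Re}w|,|\operatorname{Im}w|\le r$. On its boundary $|\sin w|\ge1$, because $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$.

If $z_p(t+1)$ lay on that boundary, then \eqref{delay} would give $|\lambda(t)|\le R$. Then \eqref{cond} would give $|z_p(t+1)|<r$, a contradiction. So the curve $z_p|[1,\infty)$ starts inside the square and never leaves it.
\end{proof}

By Lemma~\ref{shrink}, the path $z$ has finite length and stays in a compact subset of $M$. Hence it converges to an odd configuration $z(\infty)\in M$. Put $g=z_v(\infty)\sin$. Letting $t\to\infty$ in \eqref{delay} shows that $c$ is periodic under $g$. Thus $g\in\Sigma^c_{geom}$.

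Apply Lemma~\ref{iso}(a) on the compact interval $[1,\infty]$ to extend $(\phi_t)$ to an isotopy over $[0,\infty]$ with trace $z$. Lift it to $(\psi_t)_{0\le t\le\infty}$ with $\psi_0=\id$. In particular,
\[
\phi_\infty\circ f=g\circ\psi_\infty .
\]
The trace of $(\psi_t)$ and the path $t\mapsto z(t+1)$ are both lifts of $z$ starting at $\id|P$. So they coincide, that is, $\psi_t=\phi_{t+1}$ on $P$. Therefore
\[
\phi_\infty\circ\phi_{t+1}^{-1}\circ\psi_t,\qquad 0\le t\le\infty,
\]
is an isotopy rel $P$ from $\phi_\infty$ to $\psi_\infty$. Hence $f$ is combinatorially equivalent to $g$.

\section{Uniqueness}

It suffices to show that if $f=\lambda\sin$ and $g=\mu\sin$ in $\Sigma^c_{geom}$ are equivalent, then $\lambda=\mu$. We use the notation of Section~\ref{setup} for this $f$. Thus $v=\lambda$, and $\id$ is a pullback of itself.

Let $\phi\circ f=g\circ\psi$, with $\phi$ and $\psi$ isotopic rel $P$. We do not assume that they are odd. Replacing $(\phi,\psi)$ by $(-\phi,-\psi)$ if necessary, we have $\phi(\pm\lambda)=\pm\mu$. Since $\pm c=f^{m-1}(\pm\lambda)$, it follows that $\phi(\pm c)=\pm g^{m-1}(\mu)$. So $s\phi\in H$ for some $s\in\C\setminus\{0\}$.

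Take any isotopy in $H$ from $\id$ to $s\phi$, and lift it to $(\psi_t)_{0\le t\le1}$ with $\psi_0=\id$. Then
\[
s\mu\sin\circ\,\psi_1=s\phi\circ f=s\mu\sin\circ\,\psi .
\]
So the homeomorphism $T=\psi_1\circ\psi^{-1}$ satisfies $\sin\circ\,T=\sin$. It is holomorphic off a discrete set, hence everywhere, and so it is affine. It sends $\pm c/s$ to $\pm c$, so $T(w)=sw$. Now $\sin sw\equiv\sin w$ forces $s=1$. Thus $\phi\in H$ and $\psi_1=\psi$.

Let $(\chi_t)$ be an isotopy rel $P$ from $\psi$ to $\phi$. Then $\psi_t\circ\psi^{-1}\circ\chi_t$ runs from $\id$ to $\phi$ and has the same trace as $(\psi_t)$. We have shown: \emph{if a path is the trace of an isotopy in $H$ from $\id$ to $\phi$, then so is its lift starting at $\id|P$.}

By Lemma~\ref{iso}(b), some such trace $\gamma^0$ extends holomorphically to a rectangle $U$. Its successive lifts $\gamma^n:U\to M$ with $\gamma^n(0)=\id|P$ therefore all satisfy $\gamma^n(1)=\phi|P$. By Lemma~\ref{montel} they are uniformly bounded on $[0,1]$, so by Lemma~\ref{shrink} their lengths tend to $0$. Hence $\phi|P=\id|P$, and $\mu=\phi(\lambda)=\lambda$. This proves the theorem. \qed

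\begin{thebibliography}{HSS}

\bibitem[BD]{BD} L. Bartholdi and D. Dudko, \emph{Algorithmic aspects of branched coverings II/V. Sphere bisets and their decompositions}, arXiv:1603.04059.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[DS]{DS} S. D'Souza, \emph{A partial characterization of cosine Thurston maps}, arXiv:2504.01273.

\bibitem[HSS]{HSS} J. Hubbard, D. Schleicher and M. Shishikura, \emph{Exponential Thurston maps and limits of quadratic differentials}, J. Amer. Math. Soc. \textbf{22} (2009), 77--117.

\bibitem[J]{J} W. Jung, \emph{The Thurston algorithm for quadratic matings}, arXiv:1706.04177.

\bibitem[K]{K} H. Kneser, \emph{Die Deformationss\"atze der einfach zusammenh\"angenden Fl\"achen}, Math. Z. \textbf{25} (1926), 362--372.

\bibitem[LSS]{LSS} G. Levin, W. Shen and S. van Strien, \emph{Monotonicity of entropy and positively oriented transversality for families of interval maps}, arXiv:1611.10056.

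\bibitem[MS]{MS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem[P]{P} N. Prochorov, \emph{Finite and infinite degree Thurston maps with a small postsingular set}, arXiv:2410.01146.

\bibitem[vS1]{vS1} S. van Strien, \emph{The Thurston algorithm for general entire maps on the complex plane: Existence and uniqueness}, arXiv:2611.27925.

\bibitem[vS2]{vS2} S. van Strien, \emph{Thurston algorithm for real entire maps: existence and uniqueness}, arXiv:2611.07818.

\bibitem[Z]{Z} G. Zhang, \emph{Topological characterization of the hyperbolic maps in the Sine family}, arXiv:0904.4081.

\end{thebibliography}

\end{document}
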